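# Projective modules and ideal lattices of separative exchange rings of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a conical separative refinement monoid with order-unit, in which every element is a sum of two elements that each generate the same ideal as it does. We show that $M\cong V(R)$ for an exchange algebra $R$ over any prescribed field, provided $M$ admits a suitable extension by units. No bound is placed on the cardinality of $M$. The extension exists when the Grothendieck groups of the ideals of $M$ embed in that of $M$, and also when $M$ has only countably many principal ideals. In particular, every bounded distributive semilattice is some $V(R)$, and the lattices of semiprimitive ideals of exchange rings are exactly the distributive algebraic lattices with compact greatest element. Both conclusions are known to fail for von Neumann regular rings.

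## Introduction

The monoid $V(R)$ of isomorphism classes of finitely generated projective modules controls much of an exchange ring $R$. It determines the ideals of $R$ up to radical, and its cancellation laws govern the reduction of matrices. For instance, Ara, Goodearl, O'Meara and Raphael [7] proved that if $V(R)$ is *separative*, meaning that
$$2a=a+b=2b\implies a=b,$$
then invertible matrices over $R$ can be diagonalized by elementary operations, so $K_1(R)$ is generated by units. To know the reach of such theorems, one must know which monoids occur. The monoid $V(R)$ is always a conical refinement monoid with order-unit [6, Corollary 1.3], and the realization problem asks how far the converse holds; see [1].

Most of the positive results concern countable monoids and regular rings. Ara, Bosa and Pardo [3] realized all finitely generated conical refinement monoids. This was recently extended in [2] to a class containing the countable primely generated ones in which $2a\le a$ always holds. Ara and Goodearl [4] realized a particular wild monoid by an exchange algebra over any field, although no regular algebra over an uncountable field realizes it.

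In large cardinalities the known results are mostly negative. Distributive algebraic lattices with at most $\aleph_1$ compact elements are ideal lattices of regular rings [16]. With $\aleph_2$ compact elements, there are some that are not the ideal lattice of any ring [13]. Wehrung [15] also found rational dimension groups of size $\aleph_2$ whose positive cones are not realized by regular rings. He later showed that exchange rings realize more monoids than regular rings do [17]. Whether the examples of size $\aleph_2$ come from exchange rings is recorded as unknown in [5, Problems 8.4].

We show that these obstructions do not apply to exchange rings. Theorem 3.3 realizes, over every field and in every cardinality, each monoid that has *halving* and a *cover*, both defined in Section 1. It applies to all distributive semilattices and to Wehrung's examples. It also applies to all weakly divisible separative conical refinement monoids with countably many principal ideals, with no assumption of tameness, cancellation or unperforation. As a consequence we determine the lattices of semiprimitive ideals of exchange rings (Corollary 3.5).

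The rings are universal localizations of path algebras, in the tradition of Bergman and Dicks [8]. Schofield [14] described the projective modules over such a localization in terms of the submodules of the modules being inverted. Guided by that description, we attach elements of the monoid to these submodules before the ring is built. The labels are taken in a cover of the monoid, whose units record determinant-like information. The work lies in choosing them consistently.

This does not solve the general realization problem. The method says nothing about non-separative monoids, it does not produce regular rings, and the halving hypothesis excludes monoids having $\mathbb Z^+$ as a subquotient.

Rings are unital and monoids are commutative. We write $a\le b$ if $b=a+c$ for some $c$. An *ideal* of a monoid is a submonoid that contains everything below any of its members. The principal ideal generated by $a$ is denoted $\langle a\rangle$, and $G(I)$ is the Grothendieck group of $I$. The ideals of a refinement monoid form a distributive lattice. By [6, Lemma 2.1], separativity is equivalent to the law
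$$a+c=b+c,\quad c\in\langle a\rangle\cap\langle b\rangle\quad\implies\quad a=b.$$
This is the only sense in which we *cancel* an element.

## 1. Separative refinement monoids and their covers

A monoid has *halving* if each element $c$ can be written $c=c'+c''$ with $\langle c'\rangle=\langle c''\rangle=\langle c\rangle$. This holds if the monoid is weakly divisible, that is, if each element has the form $2a+3b$. It also holds if $2c\le c$ for all $c$.

The first step in the following proof is a standard observation, which we learned from Wehrung's work.

**Lemma 1.1.** *In a refinement monoid, suppose that $z_i\in\langle y_i+c_j\rangle$ for finitely many $i$ and $j$. Then there is an element $c$, with $c\le c_j$ for all $j$, such that $z_i\in\langle y_i+c\rangle$ for all $i$.*

*Proof.* We first show that if $z\in\langle a\rangle$, then some $c\le z,a$ generates $\langle z\rangle$. Write $z=x_1+\dots+x_n$ with all $x_r\le a$, and suppose $c$ works for $x_1+\dots+x_{r-1}$. Write $a=c+a'$. Then $x_r=p+q$ with $p\le c$ and $q\le a'$, and $c+q$ works for $x_1+\dots+x_r$.

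By distributivity, some $z\in\bigcap_j\langle c_j\rangle$ satisfies $z_i\in\langle y_i+z\rangle$ for all $i$. Apply the first step with $a=c_1,c_2,\dots$ in turn. ∎

**Definition 1.2.** A *cover* of a conical monoid $M$ is a separative refinement monoid $E$ with a surjective homomorphism $E\to M$, $a\mapsto|a|$, satisfying two conditions.

- **(C1)** $|a|=|b|$ if and only if $a$ and $b$ differ by a unit of $E$.
- **(C2)** If $a+c_j=b+c_j$ for $j=1,\dots,n$, then $a+c=b+c$ for some $c$ with $c\le c_j$ for all $j$.

By (C1), $a\le b$ if and only if $|a|\le|b|$, and every decomposition of $|a|$ lifts to one of $a$. We identify the ideals of $E$ with those of $M$.

Call a nonempty, possibly infinite, matrix over $E$ *coherent* if $w_{ij}+w_{kl}=w_{il}+w_{kj}$ for all indices. It *factors* if $w_{ij}=\alpha_i+\beta_j$ for suitable $\alpha_i,\beta_j\in E$.

**Lemma 1.3.** *Let $E$ be a cover.*

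(a) *Suppose finitely many conditions, each of the form $a+c=b+c$ or $z\in\langle y+c\rangle$, hold for each of $c=c_1,\dots,c_n$. Then they all hold for some $c$ with $c\le c_j$ for all $j$.*

(b) *For each finite $S\subseteq E$ there is a finite $S'\subseteq E$ such that every coherent matrix with entries in $S$ factors with all $\alpha_i,\beta_j\in S'$.*

*Proof.* (a) By (C2), each equation holds for some $c^\circ\in\bigcap_j\langle c_j\rangle$. Lemma 1.1 gives an element $c$ below all $c_j$ that satisfies the membership conditions and has every $c^\circ$ in $\langle c\rangle$. Now cancel $c^\circ$ from $a+c+c^\circ=b+c+c^\circ$.

(b) We first treat finite matrices. A coherent $2\times2$ matrix factors by refinement. Suppose that coherent $r\times2$ matrices factor, and consider one with $r$ rows and more columns. Write $w_{ij}=\rho_i+b_j$ for $j=1,2$. Then
$$\rho_i+w_{kl}+b_j=\rho_k+w_{il}+b_j\qquad(j=1,2)$$
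for all $i,k,l$. By (a), these equations persist when $b_j$ is replaced by a suitable $c\le b_1,b_2$. Replacing the first two columns by the single column $(\rho_i+c)$ leaves a coherent matrix, which factors by induction. Hence so does the original. Thus coherent matrices with two rows factor. By transposition so do those with two columns, and therefore all finite ones.

It remains to bound the number of distinct rows in terms of $S$; columns are treated symmetrically. For each $T\subseteq S$ that is the set of entries of some row, choose such a row, and for each $t\in T$ choose a column in which that row has entry $t$. This gives a set $J$ of at most $|S|2^{|S|}$ columns.

Given $i,j$, there are a row $r$ and a column $l\in J$ with $w_{rl}=w_{ij}$. Then $w_{il}+w_{rj}=2w_{ij}$, so $w_{il}\in\langle w_{ij}\rangle$. If rows $i$ and $k$ agree on $J$, then $w_{ij}+w_{il}=w_{kj}+w_{il}$ for all $l\in J$. Using the column $l$ just found, we get $w_{kj}\in\langle w_{ij}\rangle$, and by symmetry the two ideals are equal. Cancelling $w_{il}$ gives $w_{ij}=w_{kj}$. So each row is determined by its entries in the columns of $J$. ∎

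For the rest of this section, $M$ is a conical separative refinement monoid. Call $M$ *index-free* if $G(I)\to G(M)$ is injective for every ideal $I$. Equivalently, $a+c=b+c$ implies $a+z=b+z$ for some $z\in\langle a+b\rangle$. Semilattices, cancellative monoids and simple monoids are index-free.

**Proposition 1.4.** *If $M$ is index-free, then it is a cover of itself.*

*Proof.* Suppose $a+c_j=b+c_j$ for all $j$, and choose $z\in\langle a+b\rangle$ with $a+z=b+z$. Lemma 1.1 gives $c$ below all $c_j$ with $a+b\in\langle a+c\rangle\cap\langle b+c\rangle$. Cancel $z$ from $a+c+z=b+c+z$. ∎

To go further, we resolve the groups $G(I)$. A *filtered group* is an abelian group $C$ with subgroups $C(I)$, indexed by the ideals of $M$, such that $C(M)=C$ and $I\mapsto C(I)$ preserves binary sums, binary intersections and directed unions. We abbreviate $C(\langle m\rangle)$ to $C(m)$.

**Proposition 1.5.** *Suppose there are filtered groups $C_0,C_1$, a homomorphism $\partial:C_1\to C_0$ with $\partial C_1(I)\subseteq C_0(I)$, and isomorphisms $C_0(I)/\partial C_1(I)\cong G(I)$ natural in $I$. Then $M$ has a cover.*

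*Proof.* Say that $v$ *represents* $m$ if $v\in C_0(m)$ maps to $[m]\in G(\langle m\rangle)$. By separativity, $m$ is determined by $\langle m\rangle$ and $v$. Let $E$ be the monoid of triples $(m,v,\psi)$, where $v$ represents $m$ and $\psi\in C_1$, subject to the identifications
$$(m,v+\partial\varphi,\psi)=(m,v,\psi+\varphi)\qquad(\varphi\in C_1(m)).$$
Put $|(m,v,\psi)|=m$. Two representatives of $m$ differ by an element of $\partial C_1(m)$, which gives (C1).

For $a=(m,v,\psi)$ and $b=(m',v',\psi')$, put $\varphi=\psi'-\psi$. Then $a+c=b+c$ if and only if
$$\langle a+c\rangle=\langle b+c\rangle,\qquad \varphi\in C_1(a+c),\qquad v-v'=\partial\varphi.$$
Hence $E$ is separative. If $a+c_j=b+c_j$ for all $j$, then $\varphi\in C_1(z)$ for some $z\in\bigcap_j\langle a+c_j\rangle$. Lemma 1.1, applied in $M$, gives $c$ below all $c_j$ with $z+a+b\in\langle a+c\rangle\cap\langle b+c\rangle$. This proves (C2).

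For refinement, let $w_{11}+w_{22}=w_{12}+w_{21}$. We must factor $(w_{ij})$. Put
$$I_i=\langle w_{i1}\rangle\cap\langle w_{i2}\rangle,\qquad J_j=\langle w_{1j}\rangle\cap\langle w_{2j}\rangle.$$

*Step 1: a stable factorization.* Since $C_1(w_{11}+w_{22})=C_1(w_{11})+C_1(w_{22})$, we may choose triples whose components $v_{ij}$ and $\psi_{ij}$ satisfy the given equation exactly. Write $\psi_{ij}=\psi_i+\psi'_j$. A refinement $|w_{ij}|=a_i+b_j$ in $M$ shows that $\langle w_{11}+w_{21}\rangle\cap\langle w_{12}+w_{22}\rangle\subseteq I_1+I_2$. So
$$v_{11}-v_{21}=v_{12}-v_{22}=u_1-u_2\qquad\text{with }u_i\in C_0(I_i).$$
Then $u'_j=v_{1j}-u_1=v_{2j}-u_2$ lies in $C_0(J_j)$.

Choose $e_i\in I_i$ with $a_i\in\langle e_i\rangle$ and $u_i\in C_0(e_i)$. After replacing $e_i$ by a large multiple, adding $u_i$ to its second component gives a representative of an element $m_i$ that generates $\langle e_i\rangle$. Let $\alpha_i\in E$ have first component $m_i$, and let its other components be those of $e_i$ plus $(u_i,\psi_i)$. Define $e'_j\in J_j$ and $\beta_j$ in the same way from $b_j,u'_j,\psi'_j$. Then
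$$\alpha_i+\beta_j=w_{ij}+e_i+e'_j,$$
because the two sides generate the same ideal and have the same second and third components.

*Step 2: removing the extra terms.* By symmetry and repetition, it suffices to factor $(w_{ij})$ when
$$\alpha_1+\beta_j=w_{1j}+e,\qquad \alpha_2+\beta_j=w_{2j},\qquad e\in I_1 .$$
By Lemma 1.1 we can move a common summand of $\beta_1,\beta_2$ into both $\alpha_i$ so that $e\in\langle\alpha_1\rangle$.

Refine the equation $\alpha_1+\beta_1=w_{11}+e$ in $M$:
$$|\alpha_1|=p+f,\qquad |\beta_1|=b+y,\qquad |w_{11}|=p+b,\qquad |e|=f+y.$$
Here $|e|\in\langle p+f\rangle\cap\langle p+b\rangle$. By Lemma 1.1, moving a common summand of $f$ and $b$ into $p$ and $y$ arranges that $|e|\in\langle p\rangle$. Lift to $E$ so that $\alpha_1=p+f$ and $e=f+y$. Cancelling $f$ gives $p+\beta_j=w_{1j}+y$ for both $j$, and now $y\le\beta_1$.

Repeat this with $p,\beta_2,y$ in place of $\alpha_1,\beta_1,e$. We obtain $p'+\beta_j=w_{1j}+y'$ with $y'\le\beta_1,\beta_2$ and $y'\in\langle p'\rangle\cap I_1$. Write $\beta_j=\beta'_j+y'$ and cancel $y'$. Then $w_{1j}=p'+\beta'_j$ and $w_{2j}=(\alpha_2+y')+\beta_j'$. ∎

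A principal ideal $I$ is *join-prime* if $I\subseteq J+J'$ implies $I\subseteq J$ or $I\subseteq J'$. The splitting scheme in the next proof is modelled on Dobbertin's construction of measures on Boolean algebras [9].

**Proposition 1.6.** *Suppose $M$ is generated by elements $m$ such that $\langle m\rangle$ is join-prime or contains only countably many principal ideals. Then $M$ has a cover.*

*Proof.* Let $B$ be a functor from ideals to abelian groups that preserves directed colimits, and such that $B(I+J)$ is generated by the images of $B(I)$ and $B(J)$. We claim that there is a filtered group $C$ with natural surjections $C(J)\to B(J)$. Taking direct sums, it is enough to hit one element $b\in B(I)$, where $I=\langle m\rangle$ is as in the hypothesis. If $I$ is join-prime, take $C(J)=\mathbb Z$ for $J\supseteq I$ and $C(J)=0$ otherwise.

In the other case, list the pairs $(J_n,J_n')$ of principal ideals inside $I$, each pair infinitely often. For finite binary words $s$, define principal ideals $I_s$ and elements $b_s\in B(I_s)$, starting from $I$ and $b$, so that
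$$I_s=I_{s0}+I_{s1},\qquad b_s=b_{s0}+b_{s1}\ \text{ in }B(I_s).$$
By refinement we can require that $I_{s0}\subseteq J_n$ and $I_{s1}\subseteq J_n'$ whenever $s$ has length $n$ and $I_s\subseteq J_n+J_n'$. Let $U_J$ be the open set of infinite words having an initial segment $s$ with $I_s\subseteq J$. Then $J\mapsto U_J$ takes sums to unions and preserves binary intersections and directed unions. Let $C(J)$ be the group of locally constant functions $\{0,1\}^{\mathbb N}\to\mathbb Z$ supported in $U_J$. It is generated by the indicator functions of the cylinders $s$ with $I_s\subseteq J$, and we send these to the elements $b_s$. This proves the claim.

Apply the claim to $B=G$ to obtain $C_0$. It remains to check that $B(I)=\ker(C_0(I)\to G(I))$ satisfies the hypotheses of the claim, since this supplies $C_1$ for Proposition 1.5.

Suppose $a-b\in G(I)$ and $a'-b'\in G(J)$ agree in $G(I+J)$. After adding an element of $I$ to $a,b$ and an element of $J$ to $a',b'$, we have $a+b'=b+a'$. Refinement then gives $q,r\in I\cap J$ with $a-b=q-r$ in $G(I)$ and $a'-b'=q-r$ in $G(J)$. So if $v+v'\in B(I+J)$, with $v\in C_0(I)$ and $v'\in C_0(J)$, there is $u\in C_0(I\cap J)$ with $v-u\in B(I)$ and $v'+u\in B(J)$. Directed colimits are clearly preserved. ∎

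## 2. Labelled representations

Fix a field $k$ and a cover $E$. Quivers may be infinite, but have no oriented cycles. A *module* is a finite-dimensional representation over $k$ on which only finitely many arrows act nontrivially.

A *labelling* of a module $Y$ is a function $\lambda$, with finitely many values, from the submodules of $Y$ to $E$. Its *pair* is $(\lambda(0),\lambda(Y))$. An *interval* $H_0\subseteq H_1$ of submodules is identified with the module $H_1/H_0$. The labelling restricts to it, with pair $(\lambda(H_0),\lambda(H_1))$. Informally, a pair records the source and target of a reduced form of a matrix.

Pairs $(a,b)$ and $(K,L)$ *match* if $a+L=b+K$. We say that $(a,b)$ *dominates* $(K,L)$ if, in addition, $K\in\langle a\rangle$ and $L\in\langle b\rangle$.

**Lemma 2.1.** *If $s$ dominates $t$ and $t$ matches $r$, then $s$ matches $r$. Hence domination is transitive, and two pairs that dominate matching pairs match each other.*

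*Proof.* Let $s=(a,b)$, $t=(K,L)$ and $r=(p,q)$. Then $a+q+L=b+K+q=b+p+L$. We have $L\in\langle b\rangle$ and $L\le K+q\in\langle a+q\rangle$, so $L$ cancels. ∎

A *system* is a family of labelled modules in which any two isomorphic intervals, in the same or different members, have matching pairs. The *combination* of labellings $\lambda'$ of $H\subseteq Y$ and $\lambda''$ of $Y/H$ is the labelling
$$A\mapsto\lambda'(A\cap H)+\lambda''((A+H)/H).$$
A labelling is *admissible* for a system if it is obtained from the members by restricting to intervals, transporting along isomorphisms, combining, and adding constants.

By the Zassenhaus lemma, a restriction of a combination is a combination of restrictions. So an admissible labelling is a constant plus a sum over the factors of a filtration, each factor being labelled as an interval of a member. A *pair of $Y$* means the pair of an admissible labelling of $Y$.

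**Lemma 2.2.** *Any two pairs of $Y$ match. Moreover, admissible labellings $\lambda,\lambda'$ of $Y$ satisfy*
$$\lambda(H)+\lambda'(H')=\lambda(H')+\lambda'(H)\qquad\text{for all } H,H'\subseteq Y.$$

*Proof.* We may ignore constants. Let $\lambda$ and $\lambda'$ come from filtrations $(Y_i)_{i\le r}$ and $(Y'_j)_{j\le s}$. Let $a_{ij}$ be the label of the submodule induced by $Y_j'$ in $Y_i/Y_{i-1}$. Let $b_{ij}$ be the label of the submodule induced by $Y_i$ in $Y_j'/Y'_{j-1}$. The Zassenhaus isomorphisms give
$$a_{i,j-1}+b_{ij}=a_{ij}+b_{i-1,j}.$$
Using these successively for $j=1,\dots,s$ yields $a_{i0}+\sum_jb_{ij}=a_{is}+\sum_jb_{i-1,j}$. Using this in turn for $i=r,\dots,1$ yields
$$\sum_ia_{i0}+\sum_jb_{rj}=\sum_ia_{is}+\sum_jb_{0j},$$
which says that the two pairs match.

For the second statement, apply the first to the isomorphisms $H/(H\cap H')\cong(H+H')/H'$ and $H'/(H\cap H')\cong(H+H')/H$. Both sides of the required equation equal $\lambda(H\cap H')+\lambda'(H+H')$. ∎

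A *least pair* of $Y$ is a pair of $Y$ that is dominated by every pair of $Y$. A system is *settled* if we have chosen, for each module $Y$ up to isomorphism, an admissible labelling $\alpha_Y$ such that:

- the pair $t_Y$ of $\alpha_Y$ is a least pair;
- the labellings $\alpha_Y$, for $Y$ of bounded length on any given finite subquiver, have finitely many values altogether.

A labelling is *good* if its pair on every interval $X$ dominates $t_X$. Admissible labellings are good. By Lemma 2.1, good labellings have matching pairs on isomorphic intervals.

We shall use the following consequence of Lemma 1.3(a).

> **Transfer.** Let $\rho$ be a labelling of $Y$, and suppose that $\rho+b_1,\dots,\rho+b_n$ are admissible. Consider any collection of intervals $X$ of $Y$ having least pairs $t_X$ taken from a finite set. Then there is $c$, with $c\le b_j$ for all $j$, such that the pair of $\rho+c$ on each of these intervals dominates $t_X$.

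Indeed, domination imposes finitely many conditions of the two kinds in Lemma 1.3(a), and these hold for each $c=b_j$.

**Lemma 2.3.** *Let $\mathcal S$ be a settled system over a quiver $Q$, and let $Q'\supseteq Q$. Let $\mathcal N$ be a family of labelled $Q'$-modules such that:*

(a) *within each member, isomorphic intervals have matching pairs;*

(b) *the pair on each interval $X$ that is a $Q$-module dominates $t_X$;*

(c) *each new vertex and each new arrow occurs in exactly one member.*

*Then $\mathcal S\cup\mathcal N$ lies in a settled system over $Q'$ in which the labellings $\alpha_Y$ of $Q$-modules are unchanged.*

*Proof.* Call a module *new* if it is not a $Q$-module. A new module is an interval of at most one member of $\mathcal N$. So $\mathcal S\cup\mathcal N$ is a system, by Lemma 2.1, and the old pairs $t_X$ are still least.

We adjoin labellings $\alpha_Y$ of the new modules by induction on length. Suppose this has been done in lengths below $n$, with all the pairs $t_X$ chosen so far being least. Let $Y$ be new of length $n$. Consider the following admissible labellings of $Y$:

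- those transported from intervals of members of $\mathcal N$, along all possible isomorphisms;
- the combinations of $\alpha_H$ and $\alpha_{Y/H}$, for $0\ne H\ne Y$.

There is at least one such labelling, by (c) when $Y$ is simple. Every pair of $Y$ dominates the pair of one of them. Their values lie in a finite set that depends only on $n$ and on a finite subquiver supporting $Y$.

By Lemma 2.2, these labellings are the columns of a coherent matrix. By Lemma 1.3(b) they have the form $\rho+b_j$, with finitely many distinct $b_j$. Transfer gives $c$ below all $b_j$ such that $\alpha_Y=\rho+c$ dominates $t_X$ on every proper interval $X$. Each listed labelling is $\alpha_Y$ plus a constant, so every pair of $Y$ dominates the pair $t_Y$ of $\alpha_Y$.

Adjoin $\alpha_Y$ for one $Y$ in each new isomorphism class of length $n$. By Lemma 2.1 we still have a system. Domination is transitive and is preserved by sums, so all the pairs $t_X$ chosen so far, and the new pairs $t_Y$, are least in this system.

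Finally, $\rho$ takes values in the finite set given by Lemma 1.3(b). The element $c$ is chosen subject to a finite list of conditions, and we make the same choice whenever the same list occurs. This preserves the finiteness condition. ∎

The next result is the source of the exchange property. It is the only place where halving is used.

**Proposition 2.4.** *Suppose that $E$ has halving and the system is settled. Let $\omega$ be an admissible labelling of $Y\oplus Y'$, with projections $p,p'$. Then there are good labellings $\alpha$ of $Y$ and $\beta$ of $Y'$ such that*
$$\omega(\Gamma)=\alpha(\Gamma\cap Y)+\beta(p'\Gamma)=\alpha(p\Gamma)+\beta(\Gamma\cap Y')$$
*for every submodule $\Gamma\subseteq Y\oplus Y'$.*

*Proof.* The rows and columns of the matrix $\omega(H\oplus H')$ are admissible labellings of $Y'$ and $Y$. So the matrix is coherent, and it factors as $\alpha(H)+\beta(H')$. By Transfer, we may move a common summand of the $\beta(H')$ into $\alpha$ and assume that $\alpha$ is good.

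By Transfer again, $\alpha=\alpha_0+c$ for a constant $c$ such that $\beta+c$ is good. Write $c=c'+c''$ with $\langle c'\rangle=\langle c''\rangle=\langle c\rangle$. On every interval, $\alpha_0+c'$ dominates $\alpha$, and $\beta+c''$ dominates $\beta+c$. Replace $\alpha,\beta$ by $\alpha_0+c',\beta+c''$. Both are now good, and the formula holds for submodules of the form $H\oplus H'$.

For general $\Gamma$, put
$$\Gamma_-=(\Gamma\cap Y)\oplus(\Gamma\cap Y'),\qquad\Gamma_+=p\Gamma\oplus p'\Gamma,\qquad\Gamma_1=(\Gamma\cap Y)\oplus p'\Gamma.$$
The four modules $A/\Gamma_-$ and $\Gamma_+/A$, for $A\in\{\Gamma,\Gamma_1\}$, are isomorphic. Hence $\omega(A)+\omega(B)=\omega(\Gamma_-)+\omega(\Gamma_+)$ for all $A,B\in\{\Gamma,\Gamma_1\}$. Thus
$$2\omega(\Gamma)=\omega(\Gamma)+\omega(\Gamma_1)=2\omega(\Gamma_1),$$
and separativity gives $\omega(\Gamma)=\omega(\Gamma_1)$. This is the first formula, and the second is symmetric. ∎

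## 3. Exchange algebras with prescribed projective modules

Let $M$ be a conical monoid with halving, and let $E$ be a cover of $M$. Then $E$ has halving too.

Our quivers now have *column* vertices and *row* vertices, and every arrow runs from a column vertex to a row vertex. A module $F$ is the same thing as a *pencil*
$$f_F=\sum_\varepsilon F_\varepsilon\otimes\varepsilon:\ \bigoplus_v v^{\dim F_v}\longrightarrow\bigoplus_w w^{\dim F_w},$$
that is, a matrix of linear combinations of arrows. Block triangular forms of the pencil correspond to submodules.

Each vertex $x$ will have a weight $\mu(x)\in M$. The simple module $S_x$ will have a pair $(a,0)$ if $x$ is a column vertex, and a pair $(0,a)$ if $x$ is a row vertex, where $|a|=\mu(x)$.

In a settled system, a module $F$, or its pencil, is *null* if both entries of $t_F$ are units. This holds as soon as some pair of $F$ consists of units. An arrow is *null* if it is null as a $1\times1$ pencil.

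Null modules are closed under extensions, by combining labellings. They are also closed under kernels and cokernels. Indeed, let $\theta:F\to F'$ be a map of null modules. The isomorphism $F/\ker\theta\cong\operatorname{im}\theta$ gives
$$\alpha_F(\ker\theta)+\alpha_{F'}(\operatorname{im}\theta)=\alpha_F(F)+\alpha_{F'}(0).$$
The right side is a unit, so both terms on the left are units.

We use two kinds of new labelled modules.

**Type A.** Let $v$ be a column vertex. Let $w_i$, for $i$ in a set $N$ of one or two indices, be distinct row vertices with $\sum\mu(w_i)=\mu(v)$. Adjoin arrows $v\to w_i$, and let $Z$ be the module whose pencil is the column formed by these arrows.

Let $(a,0)$ be a pair of $S_v$ and $(0,a_i)$ a pair of $S_{w_i}$, as above. Then $\sum a_i=a+\zeta$ for a unit $\zeta$. Label each submodule $\bigoplus_{i\in I}S_{w_i}$ by $\sum_{i\in I}a_i$, and label $Z$ by $\zeta$. The intervals involving new arrows are pairwise non-isomorphic, and the others have admissible labellings. So conditions (a) and (b) of Lemma 2.3 hold, and the pair of $Z$ consists of units.

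**Type B.** Let $\varepsilon:v\to w$ be a null arrow. Let $\left[\begin{smallmatrix}\sigma&b\\c&d\end{smallmatrix}\right]$ be a pencil with $\sigma$ null, whose last column has type $v$ and whose last row has type $w$. Adjoin row vertices $w_1,w_2$ and arrows $\pi_i:v\to w_i$. Define modules $F$ and $G$ by
$$f_F=\begin{bmatrix}\sigma&b&-b\\ c&d&\varepsilon-d\end{bmatrix},\qquad
f_G=\begin{bmatrix}\sigma&b&-b\\ c&d&\varepsilon-d\\0&\pi_1&0\\0&0&\pi_2\end{bmatrix}.$$

**Lemma 3.1.** *The module $G$ has a labelling whose pair consists of units and which satisfies conditions* (a) *and* (b) *of Lemma 2.3.*

*Proof.* Number the last two columns of $f_F$ by $1$ and $2$. For $I\subseteq\{1,2\}$, let $F_I\subseteq F$ consist of all the rows, the columns of $\sigma$, and the columns numbered by $I$.

The module $F_\emptyset$ is an extension of the null module $\sigma$ by the submodule $S_w$. So it has an admissible labelling $\lambda_\emptyset$ with $\lambda_\emptyset(0)$ a unit. Adding column $1$ to column $2$ shows that $F=F_{12}$ has a filtration with factors $\varepsilon$, $\sigma$ and $S_v$. So it has an admissible labelling $\lambda_{12}$ with $\lambda_{12}(F)$ a unit.

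Let $\omega$ be the combination of these two labellings along the exact sequence
$$0\to F_\emptyset\xrightarrow{\ y\mapsto(y,-y)\ }F_1\oplus F_2\xrightarrow{\ \mathrm{sum}\ }F\to0.\tag{$*$}$$
Proposition 2.4 splits $\omega$ into good labellings $\lambda_1$ of $F_1$ and $\lambda_2$ of $F_2$.

A submodule of $G$ is specified by the set $I$ of those $i$ for which it contains $S_{w_i}$, together with a submodule $H\subseteq F_I$. Give it the label $\lambda_I(H)$, and call this labelling $\lambda$. Its pair consists of units. An interval not involving $w_1$ or $w_2$ is an interval of one of the $F_I$, so (b) holds.

To prove (a), let $\Gamma\subseteq G\otimes k^2$ be a submodule. For each line $L\subset k^2$ put
$$\lambda^L(\Gamma)=\lambda\bigl(\Gamma\cap(G\otimes L)\bigr)+\lambda\bigl(\text{image of }\Gamma\text{ in }G\otimes(k^2/L)\bigr).$$
Suppose $\Gamma$ is the graph of an isomorphism $A_1/A_0\to B_1/B_0$ between intervals of $G$. Then the two coordinate axes give the values $\lambda(A_0)+\lambda(B_1)$ and $\lambda(B_0)+\lambda(A_1)$. So it suffices to show that $\lambda^L(\Gamma)$ does not depend on $L$.

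Let $U_i\subseteq k^2$ be the component of $\Gamma$ at $w_i$, and let $\bar\Gamma$ be the image of $\Gamma$ in $F\otimes k^2$. Then $\bar\Gamma$ lies in the submodule $T\subseteq F\otimes k^2$ defined by requiring the coordinate in column $i$ to lie in $U_i$, for $i=1,2$. The line $L$ gives an exact sequence
$$0\to F_I\to T\to F_{I'}\to0,\qquad I=\{i:L\subseteq U_i\},\quad I'=\{i:U_i\not\subseteq L\}.$$
The element $\lambda^L(\Gamma)$ is the value at $\bar\Gamma$ of the corresponding combination of $\lambda_I$ and $\lambda_{I'}$.

Suppose that $L\ne L'$, and that each $U_i$ which is a line equals $L$ or $L'$. Then $T=(F_I\otimes L)\oplus(F_{I'}\otimes L')$, and $\bar\Gamma$ is the graph of an isomorphism between an interval of $F_I$ and an interval of $F_{I'}$. Their pairs match, which says that $\lambda^L(\Gamma)=\lambda^{L'}(\Gamma)$. This settles the matter unless $U_1$ and $U_2$ are distinct lines, and in that case it shows that $\lambda^{U_1}(\Gamma)=\lambda^{U_2}(\Gamma)$.

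In the remaining case, let $L$ be a third line. Choose $u_i\in U_i$ so that $u_1-u_2$ spans $L$. Then $T=(F_1\otimes u_1)\oplus(F_2\otimes u_2)$, and the sequence given by $L$ is $(*)$. Thus $\lambda^L(\Gamma)=\omega(\bar\Gamma)$, which equals $\lambda^{U_1}(\Gamma)$ by Proposition 2.4. ∎

The interval $0\subseteq S_{w_i}$ of $G$ has pair $(\lambda_\emptyset(0),\lambda_i(0))$, whose first entry is a unit. We set $\mu(w_i)=|\lambda_i(0)|$.

**The construction.** Let $Q_0$ have no arrows, and have one column vertex $v_m$ and two row vertices of each weight $m\in M$. Label its simple modules as prescribed above. Lemma 2.3, applied with $Q$ empty, gives a settled system over $Q_0$.

Given a settled system over $Q_n$, adjoin simultaneously all possible modules of types A and B, each with its own new vertices and arrows. Lemma 2.3 gives a settled system over the resulting quiver $Q_{n+1}$. The union is a settled system over $Q=\bigcup Q_n$.

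Let $\mathcal C$ be the additive $k$-linear category obtained from the path category of $Q$ by adjoining finite direct sums and then universally inverting all null pencils.

We need the following fact about a hereditary ring $A$, due to Schofield [14] and to Krause and Šťovíček [11, Theorem B]. Let $\mathcal W$ be an extension-closed abelian subcategory of the finitely presented $A$-modules. Let $\mathcal W^\perp$ consist of all $A$-modules $N$ with $\operatorname{Hom}(\mathcal W,N)=\operatorname{Ext}^1(\mathcal W,N)=0$. If $X$ is finitely presented and $\operatorname{Hom}(X,N)=\operatorname{Ext}^1(X,N)=0$ for all $N\in\mathcal W^\perp$, then $X\in\mathcal W$.

**Lemma 3.2.** *Let $v$ be a column vertex and $w$ a row vertex.*

(a) *Every morphism $v\to w$ in $\mathcal C$ equals $d-c\sigma^{-1}b$ for some pencil $\left[\begin{smallmatrix}\sigma&b\\c&d\end{smallmatrix}\right]$ with $\sigma$ null.*

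(b) *If $v\cong w$ in $\mathcal C$, then $\mu(v)=\mu(w)$.*

*Proof.* (a) Such a morphism is a sum of products $p_0\tau_1^{-1}p_1\cdots\tau_r^{-1}p_r$, where the $p_i$ are pencils and the $\tau_i$ are null pencils. Each product has the required form, with $\sigma$ block bidiagonal and the $\tau_i$ on its diagonal. This $\sigma$ is null by closure under extensions. For sums, take direct sums of the pencils $\sigma$.

(b) We first show that if $f_X$ is invertible in $\mathcal C$, then $X$ is null. Invertibility is witnessed by finitely many null modules on a finite subquiver $P$ supporting $X$. By adding column vertices and arrows, we may assume that every row vertex of $P$ receives a null arrow in $P$. Let $\mathcal W$ consist of the vector space duals $F^*$ of the null $P$-modules $F$. This is an extension-closed abelian subcategory of the finite-dimensional representations of $P^{\mathrm{op}}$.

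Let $N'\in\mathcal W^\perp$. For each row vertex $y$, the map
$$N'_y\longrightarrow\bigoplus_{x\to y}N'_x$$
is injective. Otherwise $S_y$ would embed in $N'$, and the dual of a null arrow ending at $y$ would map nontrivially to $N'$. Let $N_y$ be the cokernel of this map, and put $N_x=N'_x$ at column vertices $x$. This defines a representation $N$ of $P$.

For any $P$-module $F$, the groups $\operatorname{Hom}(F^*,N')$ and $\operatorname{Ext}^1(F^*,N')$ are the kernel and cokernel of the standard map
$$\bigoplus_xF_x\otimes N'_x\ \oplus\ \bigoplus_yF_y\otimes N'_y\longrightarrow\bigoplus_yF_y\otimes\bigoplus_{x\to y}N'_x .$$
After factoring out the terms $F_y\otimes N_y'$, this map is, up to sign, $f_F$ evaluated at $N$. So every null pencil on $P$ is bijective on $N$, and therefore so is $f_X$. Thus $\operatorname{Hom}(X^*,N')=\operatorname{Ext}^1(X^*,N')=0$. By the quoted theorem, $X$ is null.

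Now write an isomorphism $v\to w$ as in (a). The pencil $\left[\begin{smallmatrix}\sigma&b\\c&d\end{smallmatrix}\right]$ is then invertible, hence null. It has a filtration with factors $S_w$, $\sigma$ and $S_v$, so it has a pair whose image in $M\times M$ is $(\mu(v),\mu(w))$. This pair matches a pair of units, so $\mu(v)=\mu(w)$. ∎

**Theorem 3.3.** *Let $M$ be a conical monoid with order-unit $u$, of any cardinality, that has halving and a cover. For every field $k$ there is an exchange $k$-algebra $R$ with $(V(R),[R])\cong(M,u)$.*

*Proof.* Construct $\mathcal C$ as above. The modules of type A show that each row vertex of weight $m$ is isomorphic to $v_m$, and that $v_m\oplus v_{m'}\cong v_{m+m'}$. Also $v_0\cong0$, since $S_{v_0}$ is null. By Lemma 3.2(b), distinct $v_m$ are non-isomorphic. So the monoid of isomorphism classes of objects of $\mathcal C$ is $M$.

Let $v=v_m$ and $x\in\operatorname{End}(v)$. Choose a null arrow $\varepsilon:v\to w$, and write $\varepsilon x=d-c\sigma^{-1}b$ as in Lemma 3.2(a). These data occur in some $Q_n$, so the corresponding pencil $f_G$ of type B is invertible in $\mathcal C$. Eliminating $\sigma$, we find that the first matrix on the left below is invertible:
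$$\begin{bmatrix}\varepsilon x&\varepsilon(1-x)\\ \pi_1&0\\0&\pi_2\end{bmatrix}
\begin{bmatrix}1&1-x\\1&-x\end{bmatrix}
=\begin{bmatrix}\varepsilon&0\\ \pi_1&\pi_1(1-x)\\ \pi_2&-\pi_2x\end{bmatrix}.$$
The second matrix on the left is invertible too. Hence
$$\begin{bmatrix}\pi_1(1-x)\\ \pi_2x\end{bmatrix}:v\longrightarrow w_1\oplus w_2$$
is an isomorphism. Let $[\,r_1\ \ r_2\,]$ be its inverse. Then $e=r_2\pi_2x$ is an idempotent in $\operatorname{End}(v)x$, and $1-e=r_1\pi_1(1-x)$ lies in $\operatorname{End}(v)(1-x)$. By the criterion of Goodearl and Nicholson ([12, Theorem 2.1]; see [7, Lemma 1.1]), $\operatorname{End}(v)$ is an exchange ring.

If $x$ is idempotent, then $ex=e$ and $(1-e)x=0$. So $x=e$, and $x$ splits through $w_2$. Thus idempotents split in $\mathcal C$.

Put $R=\operatorname{End}(v_u)$. Since $u$ is an order-unit, every object is a direct summand of a finite power of $v_u$. Therefore $\operatorname{Hom}(v_u,-)$ is an equivalence from $\mathcal C$ to the category of finitely generated projective right $R$-modules. ∎

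Combining the theorem with Propositions 1.4 and 1.6 gives the following.

**Corollary 3.4.** *Let $M$ be a conical separative refinement monoid with order-unit and halving. Then $M\cong V(R)$ for an exchange algebra $R$ over any prescribed field in each of the following cases:*

(a) *$M$ is index-free; in particular, $M$ is a semilattice, is cancellative, or is simple;*

(b) *$M$ has only countably many principal ideals;*

(c) *the ideals of $M$ are totally ordered;*

(d) *$M$ is generated by prime elements.*

In cases (c) and (d), $M$ is generated by elements whose principal ideals are join-prime.

Call an ideal $I$ of a ring $R$ *semiprimitive* if $R/I$ has zero Jacobson radical. The ideal $R$ itself is included.

**Corollary 3.5.** *For a lattice $L$ and a field $k$, the following are equivalent.*

(i) *$L$ is distributive and algebraic, and its greatest element is compact.*

(ii) *$L$ is isomorphic to the lattice of semiprimitive ideals of an exchange ring.*

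(iii) *$L$ is isomorphic to the lattice of semiprimitive ideals of an exchange $k$-algebra.*

*Proof.* We recall why the semiprimitive ideals of an exchange ring $R$ correspond to the ideals of $V(R)$, by way of $I\mapsto\{[P]:P=PI\}$.

Suppose $I'$ is semiprimitive and $I\not\subseteq I'$. Some $b\in I$ has $1-b$ not right invertible modulo $I'$. An idempotent $e\in bR$ with $1-e\in(1-b)R$ then lies in $I$ but not in $I'$. So the map reflects inclusions.

Given an ideal $\mathfrak a$ of $V(R)$, let $T$ be the ideal generated by the idempotents $e$ with $[eR]\in\mathfrak a$. Let $I/T$ be the Jacobson radical of $R/T$. Then $I$ is semiprimitive, and its idempotents lie in $T$, so they are exactly those just named. By refinement, every finitely generated projective module is a direct sum of modules $eR$. Hence $I$ maps to $\mathfrak a$.

The ideal lattice of a refinement monoid with order-unit satisfies (i), so (ii) implies (i). If $L$ satisfies (i), its compact elements form a distributive semilattice $M$ with greatest element, and the ideal lattice of $M$ is $L$. Such a semilattice is a conical refinement monoid [10, Lemma 2.3], and it is separative and has halving. So Corollary 3.4(a) gives (iii), which trivially implies (ii). ∎

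**Remarks 3.6.**

(a) Corollary 3.5 fails for regular rings. All their ideals are semiprimitive, and by [13] not every lattice as in (i) is the ideal lattice of a ring. For the same reason, the corollary cannot be strengthened to prescribe the lattice of all ideals.

(b) Wehrung's monoids of size $\aleph_2$ in [15] are positive cones of rational vector spaces, so they are cancellative and have halving. By Corollary 3.4(a), they are realized by exchange algebras over every field.

(c) The rings of Theorem 3.3 are separative. By [7, Theorem 2.8], they are therefore $GE$-rings, and their groups $K_1$ are generated by units.

(d) An order-unit was used only in the last paragraph of the proof of Theorem 3.3. Without one, the category $\mathcal C$ still has split idempotents and exchange endomorphism rings, and its monoid of objects is $M$.

We have not shown that the hypothesis of a cover is necessary.

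**Problem.** If $R$ is a separative exchange ring and $V(R)$ has halving, must $V(R)$ have a cover?
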